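\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{#1}\begin{restatedinner}}
  {\end{restatedinner}}
\setlist[enumerate,1]{label={(\arabic*)},leftmargin=4em}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcP}{\mathcal P}

\title{Periodic Projections and Open Subgroups of pfIMGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
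\maketitle

\begin{abstract}
Adams proved that if the geometric profinite iterated monodromy group (pfIMG) of a tame rational map is virtually torsion, pro-\(p\), prosolvable or pronilpotent, then it has that property itself, unless the map admits a special semiconjugacy. Among polynomials, only twisted Chebyshev maps are excluded. We give a short proof which treats all of these properties at once. Projecting an open subgroup repeatedly to a subtree gives covers of bounded degree branched over a fixed finite set, so the projections must cycle. A cycle either consists of the whole group or yields the semiconjugacy.

The conclusion therefore holds for every property inherited by open subgroups and quotients.
\end{abstract}

\section{Introduction}

The iterates of a rational map \(f\) form a tower of covers of the projective line. Over an algebraically closed field, the Galois group \(G\) of this tower is the geometric profinite iterated monodromy group of \(f\). The tower contains copies of itself, so one expects an open subgroup of \(G\) to be no simpler than \(G\). This bears on the specialization method of~\cite{BGJT}, which relies on an open Frattini subgroup, and hence on an open pronilpotent subgroup.

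Adams~\cite{Adams} confirmed the expectation for a number of properties, apart from a family of maps that includes the Chebyshev and Latt\`es maps. Here we reprove that theorem by the pigeonhole principle.

\subsection{Summary of Results}

Throughout, \(f\) is tamely ramified of degree \(d\geq 2\). The remaining terms are defined in Sections~\ref{section: notation} and~\ref{section: preliminaries}. We work with the following hypothesis.
\begin{enumerate}[label={\((*)\)}]
\item Either \(f\) has no proper induced Galois dynamical pullback, or \(f\) is a polynomial which is not twisted Chebyshev.
\end{enumerate}
Our goal is the main result of~\cite{Adams}, which is Corollary~31 there.

\begin{restated}{Corollary~\ref{corollary: main}}
Assume \((*)\). If \(G\) is virtually torsion, pro-\(p\), prosolvable or pronilpotent, then \(G\) has the same property. If \(G\) contains an odometer \(\omega\), and either \(\overline{\langle\omega\rangle}\) or the center of \(G\) is open, then \(G=\overline{\langle\omega\rangle}\).
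\end{restated}

Every case follows at once from one statement, proved in Section~\ref{section: periodicity}.

\begin{restated}{Theorem~\ref{theorem: onto}}
Assume \((*)\). Then every open subgroup of \(G\) has an open subgroup which maps onto \(G\).
\end{restated}

Section~\ref{section: semiconjugacy} supplies the geometry, and contains a proof of Adams's classification of open self-similar subgroups~\cite[Theorem~17]{Adams}. In Section~\ref{section: main} we deduce the corollary, together with Adams's theorem on arbitrary self-similar properties~\cite[Theorem~30]{Adams}. No result of~\cite{Adams} is assumed.

\subsection{Context}

The proof in~\cite{Adams} enlarges an open subgroup, by adjoining its projections, until it becomes self-similar. One must then show that the property in question survives the enlargement. This is the purpose of Section~4 of that paper, which constructs the self-similar closure recursively, gives two criteria for a property to pass to it, and treats the properties separately using Fitting's theorem, group extensions and the wreath recursion of the odometer. We pass only to subgroups and quotients, so none of this is needed. In exchange we use ramification, whereas that part of Adams's argument works in any fractal group.

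The degree comparison and the Riemann--Hurwitz count in Section~\ref{section: semiconjugacy} are Adams's. We shorten the polynomial case by using Abhyankar's lemma in place of the wreath recursion, and by reading off the dihedral group from Kummer theory.

The idea of pulling a cover back repeatedly until it recurs, and so obtaining a semiconjugacy, comes from work on the arithmetic dynamical Mordell--Lang problem by Hyde and Zieve~\cite[Chapter~5]{Hyde}; see also Pakovich~\cite{Pakovich}. There the covers are controlled by a bound on the genus. Here they are controlled by the postcritical set.

Theorem~\ref{theorem: onto} is closely related to the mixing property, which Fari\~na-Asategui and Radi~\cite{FR} introduced and established for non-Chebyshev polynomials by a commutator argument and a study of exceptional sets. Radi~\cite{Radi} extended this to rational maps, and related its failure to dynamical pullbacks, assuming that each level stabilizer is transitive on the children of each vertex of that level. Those results give uniform control of the depth at which a level stabilizer projects onto \(G\). We do not obtain such control, and we do not need the transitivity assumption.

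\subsection{Notation}\label{section: notation}

Curves are smooth, projective and irreducible, covers are finite and separable, and homomorphisms of profinite groups are continuous. A group has a property \emph{virtually} if some open subgroup has it.
\begin{enumerate}
\item \(k\) is an algebraically closed field, and \(t\) is transcendental over \(k\).
\item \(f\in k(x)\) has degree \(d\geq2\), and no ramification index of \(f\) is divisible by the characteristic.
\item \(P=\{f^n(c): c\text{ a critical point},\ n\geq1\}\) is the postcritical set. It may be infinite.
\item \(f^{-\infty}(t)\) is the tree of iterated preimages of \(t\) in a fixed separable closure of \(k(t)\). For a vertex \(v\), we put \(E_v=k(f^{-\infty}(v))\), and \(E=E_t\).
\item \(G=\Gal(E/k(t))\), and \(G_v=\Gal(E/k(v))\) is the stabilizer of \(v\).
\item For an open subgroup \(H\) of \(G\), we write \(L_H\) for its fixed field, \(\pi_H:Y_H\to\PP^1\) for the corresponding cover, and \(B_H\) for the finite set of branch points of \(\pi_H\).
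\item An \emph{odometer} is an automorphism of the tree which acts on each level as a single cycle. The standard odometer of~\cite{Adams} is an example.
\end{enumerate}
In~\cite{Adams} the constant field is separably closed. Passing to its algebraic closure does not change \(G\), and the pullbacks below are constructed from fixed fields, so they are defined over the smaller field as well.

\section{Preliminaries}\label{section: preliminaries}

We first recall the definitions from~\cite{Adams}. For each \(v\in f^{-1}(t)\), fix a \(k\)-isomorphism \(\lambda_v:E_v\to E\) with \(\lambda_v(v)=t\). These exist by uniqueness of splitting fields, and any choice will do. Since \(E_v/k(v)\) is Galois, restriction gives a \emph{surjective} homomorphism
\[
\rho_v:G_v\longrightarrow G,\qquad \sigma\longmapsto\lambda_v\circ\sigma|_{E_v}\circ\lambda_v^{-1}.
\]

\begin{definition}
A closed subgroup \(H\) of \(G\) is \emph{self-similar} if \(\rho_v(H\cap G_v)\subseteq H\) for all \(v\in f^{-1}(t)\). We will need only one vertex. Fix \(s\in f^{-1}(t)\), and call
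\[
H'=\rho_s(H\cap G_s)
\]
the \emph{projection} of \(H\).
\end{definition}

\begin{definition}
A \emph{dynamical pullback} of \(f\) is a cover \(\pi:Y\to\PP^1\) with a map \(g:Y\to Y\), such that \(\pi\circ g=f\circ\pi\) and \((\pi,g)\) identifies \(Y\) with the normalized fiber product of \(f\) and \(\pi\). One then calls \(f\) a \emph{quotient} of it. The pullback is \emph{proper} if \(\deg\pi>1\), \emph{Galois} if \(\pi\) is Galois, and \emph{induced} if \(k(Y)\) embeds in \(E\) over \(k(t)\).
\end{definition}

\begin{definition}
Let \(T_d\) be the polynomial with \(T_d(y+1/y)=y^d+1/y^d\). A map is \emph{twisted Chebyshev} if it is conjugate to \(T_d\) or \(-T_d\).
\end{definition}

In the proof of~\cite[Theorem~17]{Adams}, these maps appear in the form \(f(x+\zeta/x)=x^d+\zeta/x^d\) with \(\zeta^{d-1}=1\). The family is the same: scaling by a square root \(\eta\) of \(\zeta\) conjugates this \(f\) to \(\eta^{d-1}T_d\), and both signs occur.

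We use three classical facts about covers. Here \(\gamma\) denotes the genus and \(e\) the ramification index.
\begin{enumerate}[label={(F\arabic*)}]
\item\label{fact: RH} \emph{Riemann--Hurwitz}~\cite[Sections~3.4--3.5]{Stichtenoth}. A cover \(\varphi:Y\to X\) satisfies
\[
2\gamma_Y-2\geq(\deg\varphi)(2\gamma_X-2)+\sum_{y\in Y}(e_\varphi(y)-1),
\]
with equality if it is tame.
\item\label{fact: Abhyankar} \emph{Abhyankar's lemma}~\cite[Theorem~3.9.1]{Stichtenoth}. In a compositum of two tame covers of a curve, the ramification index at a point is the least common multiple of the indices at its two images.
\item\label{fact: finite} Given a finite set \(S\subset\PP^1(k)\) and an integer \(q\), the separable closure of \(k(t)\) contains only finitely many tame extensions of degree at most \(q\) unramified outside \(S\). Indeed, such a cover is determined by one monodromy permutation for each point of \(S\); see~\cite[Expos\'e~XIII, Corollaire~2.12]{SGA1} for arbitrary characteristic.
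\end{enumerate}
The last fact is a convenience, and Remark~\ref{remark: elementary} shows how to do without it.

The field \(E\) is the compositum of the fields \(k(v)\), each of which is a copy of some cover \(f^n\). So by~\ref{fact: Abhyankar}, every \(\pi_H\) is tame and \(B_H\subseteq P\). For the same reason, if \(f\) is a polynomial, then the ramification indices of \(\pi_H\) over \(\infty\) divide a power of \(d\).

\section{Semiconjugacy and Projections}\label{section: semiconjugacy}

In this section we interpret the projection in terms of covers, and then describe the open subgroups which contain their own projection.

\begin{lemma}\label{lemma: projection}
If \(H\) is open in \(G\), then so is \(H'\), and
\[
[G:H']\leq[G:H],\qquad f(B_{H'})\subseteq B_H.
\]
If the two indices are equal, then \(\pi_{H'}\) is the normalized pullback of \(\pi_H\) along \(f\). In particular, there is then a cover \(g:Y_{H'}\to Y_H\) of degree \(d\) with \(\pi_H\circ g=f\circ\pi_{H'}\).
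\end{lemma}
\begin{proof}
Write \(L=L_H\). The fixed field of \(H\cap G_s\) is \(L(s)\), so the fixed field of the closed subgroup \(H'\) is \(\lambda_s(L(s)\cap E_s)\). Hence
\[
[G:H']=[L(s)\cap E_s:k(s)]\leq[L(s):k(s)]\leq[L:k(t)]=[G:H].
\]
The extension \(L(s)/k(s)\) is a component of the pullback of \(\pi_H\) along \(f\). So it and its subextensions are unramified outside \(f^{-1}(B_H)\).

Equality in the first inequality means that \(\lambda_s\) carries \(L(s)/k(s)\) onto \(L_{H'}/k(t)\). Equality in the second means that \(L(s)=L\otimes_{k(t)}k(s)\). Together they give the last assertion, with \(g\) induced by \(L\subseteq L(s)\).
\end{proof}

\begin{theorem}[{\cite[Theorem~17]{Adams}}]\label{theorem: classification}
Let \(H\neq G\) be an open subgroup with \(H'\subseteq H\), for instance a self-similar one, and let \(N\) be its normal core.
\begin{enumerate}[label={(\alph*)}]
\item The cover \(\pi_N\) is a proper induced Galois dynamical pullback of \(f\).
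\item If \(f\) is a polynomial, then \(f\) is twisted Chebyshev and \(H=N\) has index \(2\).
\item In the situation of (b), \(G\) is the pro-\(d\) dihedral group \(\ZZ_d\rtimes\{\pm1\}\) and \(H=\ZZ_d\). The topological generators of \(H\) are exactly the odometers in \(G\).
\item In general, the points of \(B_N\) are postcritical and preperiodic. Either \(Y_N\) has genus one and \(f\) is Latt\`es, or \(Y_N\cong\PP^1\) and its deck group \(G/N\) is cyclic, dihedral, \(A_4\), \(S_4\) or \(A_5\). In the second case \(\pi_N\) has two or three branch points, and their ramification indices determine it up to changes of coordinates.
\end{enumerate}
\end{theorem}

Only (a) and (b) are needed for Corollary~\ref{corollary: main}.

\begin{proof}
(a) Since \(\rho_s\) is surjective, \(N'\) is normal in \(G\). It lies in \(H'\subseteq H\), so \(N'\subseteq N\). Lemma~\ref{lemma: projection} now forces \(N'=N\), and provides the required endomorphism \(g\) of \(Y=Y_N\). Write \(\pi=\pi_N\). Applying~\ref{fact: RH} to \(g\) gives
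\begin{equation}\label{equation: RH}
(d-1)(2-2\gamma_Y)\geq\sum_{y\in Y}(e_g(y)-1).
\end{equation}

(b) Let \(e\) be the ramification index of \(\pi\) over \(\infty\). The cover \(f\circ\pi\) has index \(ed\) over \(\infty\). By (a) it is the compositum of \(f\) and \(\pi\), so \(ed=\lcm(e,d)\) by~\ref{fact: Abhyankar}. Thus \(e\) is prime to \(d\). It also divides a power of \(d\), so \(e=1\).

The fiber \(D=\pi^{-1}(\infty)\) therefore has \(q=[G:N]\geq2\) points. As \(g^{-1}(D)=D\), these points contribute \(dq-q\) to the sum in~\eqref{equation: RH}, and so \(2-2\gamma_Y\geq q\). Hence \(\gamma_Y=0\), \(q=2\) and \(H=N\).

Take a coordinate \(y\) on \(Y\) with \(D=\{0,\infty\}\). Then \(\pi=ay+b+c/y\) with \(ac\neq0\). After scaling \(y\) and making an affine change of \(t\), which conjugates \(f\), we have \(\pi=y+1/y\). All zeros and poles of \(g\) lie in \(D\), so \(g=\varepsilon y^{\pm d}\) for some \(\varepsilon\in k^\times\), and
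\[
f(y+1/y)=\varepsilon y^{\pm d}+\varepsilon^{-1}y^{\mp d}.
\]
The left side is invariant under \(y\mapsto1/y\). Hence \(\varepsilon=\pm1\) and \(f=\varepsilon T_d\).

(c) We have \(L_N=k(y)\) with \(t=y+1/y\), and \(f^n=\varepsilon_nT_{d^n}\) for a sign \(\varepsilon_n\). The vertices at level \(n\) are therefore the elements \(z+1/z\) with \(z^{d^n}=\varepsilon_ny\). Each such \(z\) is separable over \(k(y)\), because \(d\) is prime to the characteristic. It lies in \(E\), since its only other possible conjugate over \(E\) is \(1/z\), and sending \(z\) to \(1/z\) would move \(y\in E\). So \(E=\bigcup_nk(y_n)\), where \(y_0=y\) and \(y_{n+1}^d=y_n\).

By Kummer theory, \(N=\varprojlim\mu_{d^n}\cong\ZZ_d\), and \(N\) acts on level \(n\) through the regular action of \(\mu_{d^n}\). The involution \(y_n\mapsto1/y_n\) lies in \(G\setminus N\) and inverts \(N\), so \(G\) is dihedral. Elements outside \(N\) have order two and are not odometers. An element of \(N\) is an odometer exactly when it generates every \(\mu_{d^n}\).

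(d) The finite set \(B_N\subseteq P\) is mapped into itself by \(f\), by Lemma~\ref{lemma: projection}. By~\eqref{equation: RH}, \(\gamma_Y\leq1\). In genus one, \(f\) is Latt\`es by definition. In genus zero, \(G/N\) is a finite subgroup of \(\PGL_2(k)\). Each of its elements has a fixed point and \(\pi\) is tame, so its order is prime to the characteristic. The rest is Klein's classification~\cite[Theorem~I.6.2]{MM}, \cite{Beauville}: such a subgroup is one of those listed, it is unique up to conjugacy, and the ramification indices of the quotient map are respectively \((n,n)\), \((2,2,n)\), \((2,3,3)\), \((2,3,4)\) and \((2,3,5)\).
\end{proof}

\section{Periodicity of Projections}\label{section: periodicity}

We now start from an arbitrary open subgroup and iterate the projection.

\begin{theorem}\label{theorem: onto}
Let \(H\) be open in \(G\), and put \(H_0=H\) and \(H_{n+1}=H_n'\). The sequence \((H_n)\) is eventually periodic. If \((*)\) holds, then \(H_n=G\) for all large \(n\), and some open subgroup of \(H\) maps onto \(G\).
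\end{theorem}
\begin{proof}
By Lemma~\ref{lemma: projection}, each \(\pi_{H_n}\) has degree at most \([G:H]\), and its branch points lie in
\[
S=\{x\in P: f^j(x)\in B_H\text{ for some }j\geq0\}.
\]
This set is finite. Indeed, \(P\) is a union of finitely many forward orbits. An infinite orbit never repeats a point, so it eventually leaves the finite set \(B_H\) for good, and from then on its points are not in \(S\).

By~\ref{fact: finite}, \(H_m=H_{m+r}\) for some \(m\geq0\) and \(r\geq1\). The open subgroup \(J=H_m\cap\dots\cap H_{m+r-1}\) then satisfies
\[
J'\subseteq H_{m+1}\cap\dots\cap H_{m+r}=J.
\]
Under \((*)\), parts (a) and (b) of Theorem~\ref{theorem: classification} force \(J=G\). So \(H_n=G\) for all \(n\geq m\). Finally, each \(H_{n+1}\) is a quotient of an open subgroup of \(H_n\), so by induction \(H_m=G\) is a quotient of an open subgroup of \(H\).
\end{proof}

\begin{remark}\label{remark: elementary}
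The conclusions under \((*)\) can be reached without~\ref{fact: finite}. For them we may shrink \(H\) to its normal core, so that all \(H_n\) are normal. After dropping some initial terms, they have the same index \(q\), and \(Y_{H_{n+1}}\) covers \(Y_{H_n}\) with degree \(d\). For all \(n\) in some infinite set \(I\), the covers \(\pi_{H_n}\) have the same ramification indices over each point of \(S\). By~\ref{fact: RH} these curves have the same genus, and this genus is at most one because the later curves cover the earlier ones.

Fix \(m\in I\). By~\ref{fact: Abhyankar}, each \(L_{H_m}L_{H_n}\) with \(n\in I\) is unramified over \(L_{H_m}\), of degree at most \(q\). In genus zero such an extension is trivial. In genus one it is an isogeny, and by the dual isogeny it is a separable subcover of multiplication by \(q!\). In both cases the fields \(L_{H_n}\) with \(n\in I\) lie in one finite separable extension of \(k(t)\), so two of them coincide.
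\end{remark}

\section{Main Results}\label{section: main}

It remains to read off the two main statements of~\cite{Adams}. The \emph{self-similar closure} of a closed subgroup of \(G\) is the intersection of all closed self-similar subgroups containing it. It is self-similar, directly from the definition. A property \(\mcP\) of closed subgroups is called \emph{self-similar} if it passes from a subgroup to its self-similar closure.

\begin{theorem}[{\cite[Theorem~30]{Adams}}]\label{theorem: upgrades}
Let \(\mcP\) be a self-similar property which holds for an open subgroup of \(G\) but not for \(G\). Let \(M\) be maximal among the open subgroups with \(\mcP\). Then the normal core of \(M\) gives a proper induced Galois dynamical pullback of \(f\).

If \(f\) is a polynomial, then it is twisted Chebyshev, and \(M\) is the closed subgroup generated by any odometer in \(G\). In particular, \(M\) is unique.
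\end{theorem}
\begin{proof}
The self-similar closure of \(M\) is open and has \(\mcP\), so it equals \(M\). Thus \(M\) is self-similar and \(M\neq G\), and Theorem~\ref{theorem: classification} applies.
\end{proof}

The next result does not go through Theorem~\ref{theorem: upgrades}, so we never have to check that a property is self-similar.

\begin{corollary}\label{corollary: main}
Assume \((*)\). Let \(\mcP\) be a property of profinite groups inherited by open subgroups and by quotients. If \(G\) is virtually \(\mcP\), then \(G\) is \(\mcP\). In particular:
\begin{enumerate}
\item If \(G\) is virtually torsion, pro-\(p\), prosolvable or pronilpotent, then \(G\) has the same property.
\item If \(G\) contains an odometer \(\omega\), and either \(\overline{\langle\omega\rangle}\) or the center of \(G\) is open, then \(G=\overline{\langle\omega\rangle}\). So \(G\) is procyclic and abelian.
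\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion is immediate from Theorem~\ref{theorem: onto}, and (1) is a special case. In (2), \(G\) is virtually abelian, hence abelian. A permutation commuting with a full cycle is a power of that cycle. So every element of \(G\) agrees on each level with a power of \(\omega\), and therefore lies in \(\overline{\langle\omega\rangle}\).
\end{proof}

\begin{remark}
We have made two phrases of~\cite{Adams} precise. The ``branch points for \(f\)'' in Theorem~17 there are postcritical points: for \(f=T_2\), the point \(2\) lies in \(B_N\) but is not a critical value of \(f\). Also, the uniqueness in Theorem~30 there is among \emph{open} subgroups. For \(f=T_2\), a reflection exchanging the two vertices of level one generates a self-similar subgroup of order two. The property of being either this subgroup or \(\ZZ_2\) is self-similar and has two maximal members.
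\end{remark}

\section{Applications}

Assume \((*)\). The Frattini subgroup of a profinite group is pronilpotent~\cite[Section~2.8]{RZ}. So if it is open in \(G\), then \(G\) is pronilpotent. This is the form in which the main result is applied in~\cite[Section~6]{Adams}.

Corollary~\ref{corollary: main} also covers properties which are not preserved by products of normal subgroups, and to which the criteria of~\cite[Proposition~24]{Adams} therefore do not apply. For example, every group law that holds in an open subgroup of \(G\) holds in \(G\). Thus, if an open subgroup is solvable of derived length \(\ell\), or nilpotent of class \(c\), then so is \(G\), with the same \(\ell\) or \(c\).

\end{document}
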